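\documentclass[11pt,letterpaper]{article}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\intcone}{\operatorname{int.cone}}
\newcommand{\rep}{\operatorname{rep}}

\begin{document}

\title{A Short Proof of Polynomiality for Bin Packing\\
with a Constant Number of Item Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goemans and Rothvoss proved that bin packing with $d$ item sizes and binary
encoded multiplicities is solvable in polynomial time for every fixed $d$.
More generally, they showed how to find integer points of a polytope
$P \subseteq \R^d$ that add up to a point of a polyhedron $Q$.

We give a short proof of both results, with the same running times. We sort the
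integer points by the magnitude of their slacks and choose an \emph{arbitrary}
representative from each class. The copies of a point are then rounded to
representatives one at a time, and each rounding error is carried over to the
next copy. A one-line induction shows that this process stays in the polytope
and meets only a constant number of representatives.

Beyond textbook facts on polytopes, the only result that we quote is that
explicitly given integer programs in fixed dimension can be solved in
polynomial time.
\end{abstract}

\section{Introduction}

An instance $(s,a)$ of \emph{high multiplicity bin packing} has $a_i$ items of
rational size $s_i \in [0,1]$ for $i=1,\ldots,d$, and all numbers are written
in binary. The possible contents of a unit bin form the set
$\mathcal{C} := \{ x \in \Z_{\geq 0}^d \mid s^Tx \leq 1\}$, so that the
problem reads
\begin{equation} \label{eq:BinPacking}
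  \min\Big\{ \sum_{x \in \mathcal{C}} \lambda_x \;\Big|\;
  \sum_{x \in \mathcal{C}} \lambda_x x = a,\;
  \lambda \in \Z_{\geq 0}^{\mathcal{C}} \Big\}.
\end{equation}
This formulation is due to Gilmore and Gomory~\cite{GG61}. Eisenbrand and
Shmonin~\cite{ES06} showed that some optimum solution uses at most $2^d$
different vectors $x$. That does not yet give an algorithm, since both factors
of each product $\lambda_x x$ are unknown and have exponentially many possible
values.

McCormick, Smallwood and Spieksma~\cite{MSS01} solved the case $d=2$ in
polynomial time, and Goemans and Rothvoss~\cite{GR20} did so for every constant
$d$. Their plan is to precompute polynomially many special points that can take
almost all the weight of a solution, to guess which of them are used, and to
leave the rest to an integer program with few variables. Most of the work lies
in constructing the special points. They cut the polytope into cells, list the
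vertices of the integer hull of each cell, find the contact points of a John
ellipsoid by semidefinite programming, and build from these a cover by integral
parallelepipeds. A further exchange argument moves the weight to the corners of
the parallelepipeds. Jansen and Klein~\cite{JK20} proved that the vertices of
the integer hull can serve as special points, if one allows a doubly
exponential amount of weight elsewhere.

A second route was found recently by Koana and Kumabe~\cite{KK26}. They split
$\mathcal{C}$ into residue classes modulo $d$ and use that the convex hull of
each class has the integer decomposition property. This gives an integer
program with $(d+1)d^d$ variables whose constraints are known only implicitly.
To solve it, they construct separation oracles through the equivalence of
optimization and separation, and apply integer programming in the oracle model.
The result is a decision algorithm for bin packing with running time
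$2^{d^{O(d)}} L^{O(1)}$ on inputs of length $L$. Jansen, Ohnesorge and
Schumacher~\cite{JOS26} add a sparsification of the residue classes and a
procedure that recovers the solution. They obtain time $2^{2^{O(d)}} L^{O(1)}$
for a class of problems that includes the general one of~\cite{GR20}. Under the
Exponential Time Hypothesis, a doubly exponential dependence on $d$ cannot be
avoided~\cite{KLMPS23,JOP25}.

We use the following notation. For $X \subseteq \Z^d$, the \emph{integer cone}
$\intcone(X)$ consists of all finite sums of points of $X$, where repetitions
and the empty sum are allowed. A \emph{polytope} is a bounded polyhedron.
Polyhedra $P \subseteq \R^d$ are given by rational inequalities, and
$\enc(P) \geq 2$ is the bit length of this description. For a polytope it is at
least $d$ and at least the number of inequalities. Inequalities between vectors
and absolute values of vectors are meant coordinatewise, $\log$ is the binary
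logarithm, and all constants hidden in $O(\cdot)$ are absolute.

\section{Our contributions}

We give a simpler proof of the two main results of Goemans and
Rothvoss~\cite{GR20}.

\begin{theorem} \label{thm:BinPacking}
Let $\Delta \geq 4$ be an upper bound on the multiplicities $a_i$ and on the
denominators of the sizes $s_i$. Then an optimum solution
of~\eqref{eq:BinPacking} can be found in time $(\log \Delta)^{2^{O(d)}}$.
\end{theorem}

\begin{theorem}[Main Theorem] \label{thm:Main}
There is an algorithm that takes a rational polytope $P \subseteq \R^d$ and a
rational polyhedron $Q \subseteq \R^d$, and decides in time
$\enc(P)^{2^{O(d)}} \cdot \enc(Q)^{O(1)}$ whether $\intcone(P \cap \Z^d)$
meets $Q$. If so, it returns a point $y \in Q$ and weights
$\lambda \in \Z_{\geq 0}^{P \cap \Z^d}$ with $y = \sum_x \lambda_x x$, of which
at most $2^d$ are nonzero.
\end{theorem}

The bound on the support in \cite{GR20} and \cite{JOS26} is $2^{2d+1}$, so
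Theorem~\ref{thm:Main} is slightly stronger than the original statement. An
example in~\cite{GR20} shows that $2^{d-1}$ points may be needed.

Theorem~\ref{thm:BinPacking} follows as in~\cite{GR20}. The items fit into $B$
bins if and only if the answer is positive for
$P = \{ (x,1) \mid 0 \leq x \leq a,\; s^Tx \leq 1\}$ and
$Q = \{a\} \times [0,B]$, and we find the least such $B \leq d\Delta$ by binary
search. Both encoding lengths are at most
$(d \log \Delta)^{O(1)} \leq (\log \Delta)^{O(d)}$, which gives the stated
running time.

To prove Theorem~\ref{thm:Main}, we keep the plan of~\cite{GR20} and establish
a variant of its structure theorem. Our set $X$ is larger than theirs and we
use more of its points, but the running time in Theorem~\ref{thm:Main} absorbs
both differences.

\begin{theorem}[Structure Theorem] \label{thm:Structure}
From a rational polytope $P \subseteq \R^d$ one can compute, in time
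$\enc(P)^{O(d^2)}$, a set $X \subseteq P \cap \Z^d$ such that every
$y \in \intcone(P \cap \Z^d)$ has the form
\[
  y = \sum_{u \in Y} \lambda_u u + w_1 + \ldots + w_k
\]
with $Y \subseteq X$, $|Y| \leq 50^d$, $\lambda \in \Z_{\geq 0}^Y$,
$k \leq 2^d$ and $w_1,\ldots,w_k \in P \cap \Z^d$.
\end{theorem}

Our new observation is that the special points need no geometric property at
all: \emph{any} one integer point from each cell will do. The reason is the
recurrence in Lemma~\ref{lem:Carry}, which replaces the integer hulls, the
ellipsoids, the parallelepipeds and the exchange argument of~\cite{GR20}. In
contrast to \cite{KK26,JOS26}, we never form the convex hull of a set of
integer points. Hence we need no decomposition property, no separation oracle
and no equivalence of optimization and separation. Every integer program that
we solve is written out in full. The gain is in simplicity; we do not recover
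the fixed-parameter running times of those two papers.

The other ingredients are known. Classifying integer points by the magnitude of
their slacks goes back to work on counting the vertices of integer
hulls~\cite{HL83,CHKM92}, and it is also the first step in~\cite{GR20}. The
parity argument in Lemma~\ref{lem:Parity} is from~\cite{ES06}, and the integer
program~\eqref{eq:ILP} is from~\cite{GR20}. Passing a rounding error on to the
next term is familiar as \emph{error diffusion} in image
processing~\cite{FS76}. In additive combinatorics, the same induction
accompanies Ruzsa's covering argument~\cite{Ruz99}: if $A+A \subseteq N+A$,
then a sum of $n$ elements of $A$ is a sum of $n-1$ elements of $N$ and one
element of $A$. We are not aware of an earlier use of this idea for
Theorem~\ref{thm:Main}.

\section{Preliminaries}

Like all the proofs mentioned above, ours relies on integer programming in
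fixed dimension.

\begin{theorem}[Lenstra~\cite{Len83}, Kannan~\cite{Kan87}] \label{thm:Lenstra}
For a system of rational linear inequalities with $N$ variables and bit length
$L$, one can find an integer solution, or determine that there is none, in time
$N^{O(N)} \cdot L^{O(1)}$.
\end{theorem}

We also use three textbook facts, see~\cite{Sch86}. Systems of linear equations
can be solved in polynomial time. A polytope is the union of the simplices
spanned by its vertices (Carath\'eodory's Theorem). By Cramer's rule, a
rational polytope $P$ lies in a cube $[-M,M]^d$, where the integer $M \geq 1$
can be computed in time $\enc(P)^{O(1)}$.

Finally we need the bound of Eisenbrand and Shmonin. We prove it for a specific
solution, which we will later be able to compute. The linear function
\[
  \varphi(x) := \sum_{i=1}^d (2M+1)^{i-1} x_i
\]
is injective on $P \cap \Z^d$, because $x$ lists the digits of $\varphi(x)$ in
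base $2M+1$ with digit set $\{-M,\ldots,M\}$. A \emph{decomposition} of a pair
$(y,n)$ is a sequence of $n$ points of $P \cap \Z^d$ with sum $y$, sorted by
non-increasing value of $\varphi$. If $(y,n)$ has a decomposition, then the one
whose sequence of $\varphi$-values is lexicographically smallest is called
\emph{minimal}.

\begin{lemma}[after Eisenbrand and Shmonin~\cite{ES06}] \label{lem:Parity}
A minimal decomposition contains at most $2^d$ distinct points.
\end{lemma}

\begin{proof}
Otherwise it contains points $x \equiv x' \pmod 2$ with
$\varphi(x) > \varphi(x')$. Their midpoint $z$ lies in $P \cap \Z^d$ and has
$\varphi(z) < \varphi(x)$. Replace one copy of $x$ and one of $x'$ by two
copies of $z$, and sort again. The values above $\varphi(x)$ are unchanged and
$\varphi(x)$ occurs less often, contradicting minimality.
\end{proof}

\section{Proof of the structure theorem}

By Lemma~\ref{lem:Parity}, it is enough to rewrite a multiple $nx$ of a single
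point. We do this for a polytope $S$ with few inequalities, which is already
the situation in bin packing. A general polytope is then covered by simplices.

Let $S = \{ x \in \R^d \mid Ax \leq b\}$ be a polytope with
$A \in \Z^{m \times d}$ and $b \in \Z^m$, and let $\sigma(x) := b - Ax$ be the
vector of \emph{slacks} of $x$. The \emph{level} of an integer $p \geq 1$ is
$\lfloor \log_{4/3} p \rfloor$, and the level of $0$ is $-\infty$. We partition
$S \cap \Z^d$ into \emph{cells}, where $w$ and $u$ share a cell if
$\sigma_i(w)$ and $\sigma_i(u)$ have the same level for every $i$. In this case
$\frac34 \sigma(w) \leq \sigma(u) \leq \frac43 \sigma(w)$, and therefore
\begin{equation} \label{eq:SameCell}
  |\sigma(w) - \sigma(u)| \leq \tfrac13 \sigma(w).
\end{equation}
A \emph{set of representatives} for $S$ consists of one point from each
nonempty cell.

\begin{lemma} \label{lem:Representatives}
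A set of representatives for $S$ can be computed in time
$d^{O(d)} \cdot \enc(S)^{O(m)}$.
\end{lemma}

\begin{proof}
By the cube bound, the slacks of points in $S \cap \Z^d$ have $\enc(S)^{O(1)}$
bits. So there are $\enc(S)^{O(1)}$ possible levels and $\enc(S)^{O(m)}$
possible cells. Prescribing a level confines $\sigma_i(x)$ to an interval of
integers. Hence one call to Theorem~\ref{thm:Lenstra} finds a point in a given
cell or shows that the cell is empty.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Rounding with a carry] \label{lem:Carry}
Let $R$ be any set of representatives for $S$. For every $x \in S \cap \Z^d$
and every integer $n \geq 1$ we have
\[
  nx = u_1 + \ldots + u_{n-1} + w_n,
\]
where $w_n \in S \cap \Z^d$ and the points $u_1,\ldots,u_{n-1} \in R$ take at
most $5^m$ distinct values.
\end{lemma}

\begin{proof}
For $w \in S \cap \Z^d$, let $\rep(w) \in R$ represent the cell of $w$. Starting
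from $w_1 := x$, put
\[
  u_j := \rep(w_j) \qquad \text{and} \qquad w_{j+1} := x + (w_j - u_j).
\]
We claim that for all $j$,
\begin{equation} \label{eq:Invariant}
  \tfrac12 \sigma(x) \leq \sigma(w_j) \leq \tfrac32 \sigma(x).
\end{equation}
In particular, the integer point $w_j$ lies in $S$, so that $u_j$ is defined.
The claim is clear for $j=1$. If it holds for $j$, then~\eqref{eq:SameCell}
gives
\[
  |\sigma(w_{j+1}) - \sigma(x)| \;=\; |\sigma(w_j) - \sigma(u_j)|
  \;\leq\; \tfrac13 \sigma(w_j) \;\leq\; \tfrac12 \sigma(x),
\]
which is the claim for $j+1$.

Adding up $x = w_1$ and $x = u_j + w_{j+1} - w_j$ for $j=1,\ldots,n-1$ yields
the identity in the lemma. By~\eqref{eq:Invariant}, each slack $\sigma_i(w_j)$
is either $0$ for all $j$, or it varies with $j$ by a factor of at most
$3 < (4/3)^4$. So it takes at most $5$ levels. The points $w_j$ thus visit at
most $5^m$ cells, and $u_j$ depends only on the cell of $w_j$.
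\end{proof}

For example, two of the cells of $S = [0,100]$ are $\{44,\ldots,56\}$ and
$\{58,\ldots,68\}$. Suppose that they are represented by $44$ and $68$. For
$x = 50$ the points $w_j$ run periodically through $50,56,62,44$, and the
copies of $50$ are rounded to $44,44,68,44$. Note that the recurrence is only
used in the analysis, so it does not matter that $n$ may be exponentially
large.

\begin{proof}[Proof of Structure Theorem~\ref{thm:Structure}]
List the at most $\enc(P)^d$ vertices of $P$ by trying every choice of $d$
tight inequalities. Their affinely independent subsets span at most
$\enc(P)^{d(d+1)}$ simplices, whose union is $P$. A simplex of dimension
$r \geq 1$ is described by $r+1$ inequalities and $d-r$ equations, and a point
by $d$ equations. So Gaussian elimination gives each simplex a description by
$m \leq 2d$ integral inequalities of total length $\enc(P)^{O(1)}$. Compute a
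set of representatives for each simplex by Lemma~\ref{lem:Representatives}, and
let $X$ be the union of these sets. This takes time $\enc(P)^{O(d^2)}$.

Now let $y \in \intcone(P \cap \Z^d)$. By Lemma~\ref{lem:Parity}, $y$ is a sum
of $k \leq 2^d$ terms of the form $nx$ with $x \in P \cap \Z^d$ and $n \geq 1$.
Apply Lemma~\ref{lem:Carry} to each term, within a simplex that contains $x$.
Altogether this writes $y$ as a sum of points of $X$, of which at most
$2^d \cdot 5^{2d} = 50^d$ are distinct, and $k$ further points of
$P \cap \Z^d$.
\end{proof}

\section{Proof of the main theorem}

We first find some solution, which is all that Theorem~\ref{thm:BinPacking}
requires. A standard self-reduction then gives the bound on the support.

\begin{proof}[Proof of Main Theorem~\ref{thm:Main}]
\emph{Step 1: finding a solution.}
Compute the set $X$ of Theorem~\ref{thm:Structure}. For every $Y \subseteq X$
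with $|Y| \leq 50^d$ and every $k \in \{0,\ldots,2^d\}$, apply
Theorem~\ref{thm:Lenstra} to the system
\begin{equation} \label{eq:ILP}
  \sum_{u \in Y} \lambda_u u + \sum_{i=1}^k w_i \in Q, \qquad
  \lambda \in \Z_{\geq 0}^Y, \qquad w_1,\ldots,w_k \in P \cap \Z^d,
\end{equation}
which is linear in the unknowns $\lambda$ and $w_1,\ldots,w_k$. Any solution
exhibits a point of $Q$ as a sum of points of $P \cap \Z^d$. Conversely, if $Q$
contains such a sum, then one of the systems is feasible by
Theorem~\ref{thm:Structure}.

There are at most $(2^d+1)(|X|+1)^{50^d} \leq \enc(P)^{2^{O(d)}}$ systems. Each
has at most $50^d + d2^d$ variables and is solved in time
$2^{2^{O(d)}} (\enc(P) \cdot \enc(Q))^{O(1)}$. So the total time is at most
$T := \enc(P)^{2^{O(d)}} \cdot \enc(Q)^{O(1)}$.

\medskip
\emph{Step 2: reducing the support.}
Suppose that Step~1 has found $y \in Q$ as a sum of $n \geq 1$ points; for
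$n=0$ there is nothing to do. By Lemma~\ref{lem:Parity} it suffices to compute
the minimal decomposition of $(y,n)$. Let $x$ be its first point and let $\mu$
be the multiplicity of $x$. For $t \in \Z$, Step~1 in dimension $d+1$ can test
whether a given segment or point meets
\[
  C_t := \intcone\big(\{ (z,1) \mid z \in P \cap \Z^d,\;
  \varphi(z) \leq t \}\big).
\]
By minimality, $\varphi(x)$ is the least $t$ with $(y,n) \in C_t$. We find it
by binary search and read off $x$ from its digits. Again by minimality, $\mu$
is the least $j \in \{0,\ldots,n\}$ with
$(y,n) - j(x,1) \in C_{\varphi(x)-1}$. The integer points on the segment from
$(y,n)$ to $(y,n) - j(x,1)$ are exactly the points $(y,n) - i(x,1)$ with
$i=0,\ldots,j$. So $\mu$ is also the least $j$ for which this segment meets
$C_{\varphi(x)-1}$, and a second binary search finds it. The remaining points
form the minimal decomposition of $(y - \mu x, n - \mu)$, since a smaller one
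could be appended to the $\mu$ copies of $x$. We repeat with that pair until no
points remain, which takes at most $2^d$ rounds.

Throughout, we have $|t| \leq (2M+1)^d$, and all coordinates on the segments
are at most $2nM$ in absolute value, where $\log n \leq T^{O(1)}$. Hence we make
$T^{O(1)}$ calls to Step~1, each for a polytope of encoding length
$\enc(P)^{O(1)}$ and a target of encoding length $T^{O(1)}$. The total time is
again $\enc(P)^{2^{O(d)}} \cdot \enc(Q)^{O(1)}$.
\end{proof}

\paragraph{Open problems.}
The exponent of $\enc(P)$ depends on $d$ only because we enumerate simplices,
cells and subsets of $X$, although any single solution needs just $2^{O(d)}$
cells. It would be interesting to locate these cells without enumeration. That
might give an equally elementary proof of the fixed-parameter results
of~\cite{KK26,JOS26}.

\end{document}
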